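# Realization of Kontsevich–Soibelman Algebras as Hochschild Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hochschild cohomology and homology spectra of a small stable ∞-category form an algebra over the two-colored operad of Kontsevich and Soibelman. We prove the converse: every algebra over this operad in spectra is the Hochschild pair of an associative ring spectrum. No connectivity or finiteness hypothesis is needed. We also determine which algebras occur over an arbitrary commutative ring spectrum and in the presence of a group action. In particular, all $G$-equivariant algebras in spectra occur if and only if $G$ is discrete.

## 1 Introduction

The multivector fields on a manifold form a Gerstenhaber algebra, which acts on differential forms by contractions and Lie derivatives. These actions and the de Rham differential satisfy Cartan's identities. A pair of graded vector spaces with such operations is called a calculus. Few calculi come from manifolds. For example, forms are dual to multivector fields, whereas the axioms allow many different modules over one Gerstenhaber algebra.

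In noncommutative geometry, multivector fields and forms are replaced by Hochschild cohomology and homology. The operations on this *Hochschild pair* are parametrized by the operad $\mathbf{KS}$ of disks and cylinders of Kontsevich and Soibelman [KS]. Actions were constructed for algebras in [KS, DTT] and for ring spectra in [Ho]. Iwanari [I, Theorems 1.1 and 1.3] proved that the Hochschild pair of any small $R$-linear stable idempotent-complete ∞-category is a $\mathbf{KS}$-algebra, compatibly with group actions. Brav and Rozenblyum [BR] extended the construction to dualizable categories and to functors between them.

These theorems give a necessary condition for a pair to be a Hochschild pair. We show that over the sphere spectrum the condition is also sufficient. Write $\mathrm{THC}$ and $\mathrm{THH}$ for Hochschild cohomology and homology over the sphere, with the $\mathbf{KS}$-action of [I].

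**Theorem 1.1.** *For every $\mathbf{KS}$-algebra $(Z,H)$ in spectra, there are an associative ring spectrum $A$ and an equivalence of $\mathbf{KS}$-algebras*
$$(\mathrm{THC}(\mathrm{Perf}_A),\mathrm{THH}(\mathrm{Perf}_A))\simeq (Z,H).$$

Thus the $\mathbf E_2$-structure, the circle action and all the mixed operations can be prescribed at once. Any property shared by all Hochschild pairs, viewed as $\mathbf{KS}$-algebras, holds for every $\mathbf{KS}$-algebra. We deduce the theorem from a statement in which an arbitrary monoidal category takes the place of $Z$.

**Theorem 1.2.** *Let $\mathcal M$ be a small stable idempotent-complete monoidal ∞-category whose tensor product is exact in each variable. Let $H$ be a left $\mathrm{THH}(\mathcal M)$-module in spectra with circle action. Then $\mathcal M$ acts on a category $\mathcal C=\mathrm{Perf}_A$ in such a way that*

1. *the action functor $\mathcal M\to\mathrm{Fun}^{\mathrm{ex}}(\mathcal C,\mathcal C)$ is fully faithful;*
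2. *$\mathrm{THH}(\mathcal C)\simeq H$ as $\mathrm{THH}(\mathcal M)$-modules with circle action.*

Over a general base $R$ there is a further condition. Given a $\mathbf{KS}$-algebra $(Y,K)$ in spectra and a map of $\mathbf E_2$-rings $R\to Y$, we define in Section 8 a $\mathbf{KS}$-algebra in $R$-modules, called its *reduction*. The underlying pair is
$$\big(\mathrm{map}_{\mathrm{THH}(R)}(R,Y),\ R\otimes_{\mathrm{THH}(R)}K\big).$$

**Theorem 1.3.** *Let $R$ be a commutative ring spectrum. For a $\mathbf{KS}$-algebra in $\mathrm{Mod}_R$, the following are equivalent:*

1. *it is the Hochschild pair of a small $R$-linear stable idempotent-complete ∞-category;*
2. *it is the Hochschild pair of an associative $R$-algebra;*
3. *it is the reduction of a $\mathbf{KS}$-algebra in spectra.*

*If $R\otimes_{\mathrm{THH}(R)}R\to R$ is an equivalence, every $\mathbf{KS}$-algebra in $\mathrm{Mod}_R$ satisfies these conditions. For $R=\mathbb Z$ there is one which does not.*

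In particular, every $\mathbf{KS}$-algebra in rational chain complexes is the Hochschild pair of a dg algebra. We do not decide whether the displayed condition on $R$ is necessary for all $\mathbf{KS}$-algebras to occur.

Finally, we treat group actions. We call an action on $(Z,H)$ *inner* if it comes from conjugation by invertible objects of a monoidal category whose unit has endomorphism ring $Z$; see Definition 9.1.

**Theorem 1.4.** *Let $G$ be a group object in spaces. A $\mathbf{KS}$-algebra in $\mathrm{Fun}(BG,\mathrm{Sp})$ is the Hochschild pair of a small stable idempotent-complete ∞-category with $G$-action if and only if it is inner. Every $\mathbf{KS}$-algebra in $\mathrm{Fun}(BG,\mathrm{Sp})$ has this property if and only if $G$ is discrete.*

Let us indicate the relation to earlier work.

- The closest realization results are those of Ramzi, Sosnilo and Winges. They realize every spectrum as a K-theory spectrum [RSW1] and every localizing motive as the motive of a category [RSW2]. We use the second result as an input. The use of categorical cones together with the Dundas–McCarthy theorem [DM] comes from [RSW1].
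- Ramzi [Ra] used the tower of free algebras in Section 6 to compute the natural endomorphisms of $\mathrm{THH}$, a result also obtained by Efimov. Here the tower supplies cells from which we build module categories.
- In Section 5, we replace a diagram over a poset by a single category with the same Hochschild cohomology. This idea goes back to Gerstenhaber and Schack [GS]. The gluing argument there is a variant of Keller's [Ke].
- Topological Hochschild homology also has Frobenius maps, which interact with the cap product [Re]. By Theorem 1.1, their existence puts no restriction on the underlying $\mathbf{KS}$-algebra.

The ring spectra we construct are large. We make no claim that they are connective, smooth or proper.

## 2 Strategy and organization

**2.1.** A $\mathbf{KS}$-algebra amounts to an $\mathbf E_2$-ring $Z$ and a circle-equivariant $\mathrm{THH}(Z)$-module $H$. Hence Theorem 1.1 is the case $\mathcal M=\mathrm{Perf}_Z$ of Theorem 1.2. We arrange the two conclusions of that theorem separately.

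To prescribe homology, we attach cells to an $\mathcal M$-module category. A cell ought to have $\mathrm{THH}$ equal to $\Sigma^\infty_+S^1$. The reduced motives of free algebras, suitably shifted, have this as a summand, and the other summands form a pro-zero tower of spectra. By the Dundas–McCarthy theorem, these motives detect all classes in $\mathrm{THH}$. They can therefore serve as cells when the circle action on $H$ is nilpotent. An arbitrary $H$ is a sequential colimit of modules with nilpotent action.

To prescribe cohomology, we observe that $\mathcal M$ embeds fully faithfully in the category of endofunctors natural in all $\mathcal M$-modules. A small diagram of modules already detects this. We assemble the diagram into one category, kill its $\mathrm{THH}$ by an Eilenberg swindle, and glue it to the category that realizes $H$.

**2.2.** Section 3 records the results we quote, and Section 4 constructs cones of module categories. Sections 5 and 6 treat cohomology and homology. Theorems 1.1 and 1.2 are proved in Section 7, Theorem 1.3 in Section 8, and Theorem 1.4 in Section 9.

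## 3 Notation and convention

We follow the terminology of [HA] and use the following notation.

- $\mathrm{St}$ is the presentably symmetric monoidal ∞-category of small stable idempotent-complete ∞-categories, and $\mathrm{St}_R=\mathrm{Mod}_{\mathrm{Perf}_R}(\mathrm{St})$.
- $\mathrm{Perf}_A$ is the category of compact right $A$-modules. It is monoidal when $A$ is an $\mathbf E_2$-ring.
- A category in $\mathrm{St}_R$ is *singly generated* if it is the thick closure of one object. It is then equivalent to $\mathrm{Perf}_A$, where $A$ is the endomorphism $R$-algebra of that object.
- $\mathrm{Sp}^{BS^1}=\mathrm{Fun}(BS^1,\mathrm{Sp})$.
- $\mathrm{Map}$ denotes a mapping space and $\mathrm{map}$ a mapping spectrum.

We use five known results.

**(A) Algebras over $\mathbf{KS}$.** A $\mathbf{KS}$-algebra in $\mathrm{Mod}_R$ is equivalent to the data of $Z\in\mathrm{Alg}_{\mathbf E_2}(\mathrm{Mod}_R)$ and a left $\mathrm{HH}_\bullet(Z/R)$-module in $\mathrm{Fun}(BS^1,\mathrm{Mod}_R)$ [I, Theorem 1.2 and Proposition 7.11]. The same holds with a group action [I, Section 9].

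**(B) The Hochschild pair.** Let $\mathcal C\in\mathrm{St}_R$ and $B\in\mathrm{Alg}_{\mathbf E_2}(\mathrm{Mod}_R)$. The space of $\mathbf E_2$-maps $B\to\mathrm{HH}^\bullet(\mathcal C/R)$ is naturally the space of left $\mathrm{Perf}_B$-module structures on $\mathcal C$ in $\mathrm{St}_R$. This follows from [I, Section 5] and [HA, Corollary 4.7.1.41], since an action on $\mathrm{Ind}(\mathcal C)$ restricts to compact objects by the argument of [I, Proposition 7.17].

The Hochschild pair is obtained by applying the symmetric monoidal functor $\mathrm{HH}_\bullet(-/R)$ to the action classified by the identity [I, Construction 7.18]. Consequently, if an action of $\mathrm{Perf}_B$ is classified by an equivalence, the Hochschild pair is $(B,\mathrm{HH}_\bullet(\mathcal C/R))$ with the module structure induced by that action. The same description holds equivariantly [I, Construction 9.3].

**(C) Localization.** The symmetric monoidal functor $\mathrm{THH}\colon\mathrm{St}\to\mathrm{Sp}^{BS^1}$ preserves filtered colimits. It also preserves cofiber sequences whose first map is fully faithful [BM, BGT]. In particular it preserves coproducts. It factors through the universal finitary localizing invariant $\mathcal U\colon\mathrm{St}\to\mathrm{Mot}$. We again write $\mathrm{THH}$ for the resulting colimit-preserving functor on $\mathrm{Mot}$.

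**(D) Motives.** The functor $\mathcal U$ is symmetric monoidal, and it is the localization of $\mathrm{St}$ at the functors it inverts, the motivic equivalences [RSW2, Theorem 1.5]. With fully faithful functors as cofibrations and motivic equivalences as weak equivalences, $\mathrm{St}$ is a category of cofibrant objects [RSW2, Proposition 2.8]. In particular, fully faithful functors are stable under pushout.

It follows that every motive has the form $\mathcal U(\mathcal A)$. Moreover, every map $\mathcal U(\mathcal A)\to\mathcal U(\mathcal C)$ is homotopic to $\mathcal U(s)^{-1}\mathcal U(f)$ for a diagram
$$\mathcal A\xrightarrow{\ f\ }\mathcal B\xleftarrow{\ s\ }\mathcal C$$
with $s$ a fully faithful motivic equivalence. Indeed, by Ken Brown's lemma it suffices to invert such functors $s$. They are stable under pushout, so any zigzag can be shortened to this form.

**(E) Stable K-theory.** Let $\mathrm{Lace}(\mathcal C,\Sigma^n)$ be the stable category of pairs $(c,\ g\colon c\to\Sigma^nc)$. There is a trace map
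$$K(\mathrm{Lace}(\mathcal C,\Sigma^n))\to\Sigma^n\mathrm{THH}(\mathcal C),$$
natural in $\mathcal C$, which sends $(c,g)$ to the class of $g$. Write $\widetilde K$ for the fiber of the projection to $K(\mathcal C)$. For every $\mathcal C\in\mathrm{St}$, the trace maps induce an equivalence
$$\operatorname{colim}_n\Omega^n\widetilde K(\mathrm{Lace}(\mathcal C,\Sigma^n))\simeq\mathrm{THH}(\mathcal C).$$
This is the Dundas–McCarthy theorem in the form proved in [HNS, Theorem 4.42]; see also [Ra, Section 1].

## 4 Module categories

In Sections 4–6 we fix an associative algebra $\mathcal M$ in $\mathrm{St}$. Put
$$\mathrm{St}_{\mathcal M}=\mathrm{LMod}_{\mathcal M}(\mathrm{St}),\qquad \mathcal H_{\mathcal M}=\mathrm{LMod}_{\mathrm{THH}(\mathcal M)}(\mathrm{Sp}^{BS^1}).$$
We have a functor $\mathrm{THH}\colon\mathrm{St}_{\mathcal M}\to\mathcal H_{\mathcal M}$, and the following properties hold.

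- **(P1)** The forgetful functors to $\mathrm{St}$ and $\mathrm{Sp}^{BS^1}$ are conservative and preserve colimits. They have left adjoints $F$ and $F'$.
- **(P2)** The functor $F$ preserves fully faithful functors, and the canonical map $F'\circ\mathrm{THH}\to\mathrm{THH}\circ F$ is an equivalence.
- **(P3)** The stable category $\mathcal H_{\mathcal M}$ is right tensored over $\mathrm{Sp}^{BS^1}$, compatibly with the forgetful functor.

Here $F=\mathcal M\otimes-$ and $F'=\mathrm{THH}(\mathcal M)\otimes-$. The first part of (P2) follows from the formula $\mathrm{map}(m\otimes a,m'\otimes a')\simeq\mathrm{map}(m,m')\otimes\mathrm{map}(a,a')$ on generators.

**Lemma 4.1.** *For $\mathcal C\in\mathrm{St}_{\mathcal M}$ there is a singly generated thick subcategory $\mathcal C^\flat\subset\mathrm{Ind}(\mathcal C)$ which contains $\mathcal C$, is stable under $\mathcal M$, and satisfies $\mathrm{THH}(\mathcal C^\flat)=0$.*

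*Proof.* Choose a set $S$ of representatives for the objects of $\mathcal C$ and an infinite cardinal $\kappa\geq|S|$. Let $\mathcal C^\flat$ be the thick closure of $X=\bigoplus_{c\in S}c^{\oplus\kappa}$.

Every sum of at most $\kappa$ objects of $\mathcal C$ is a retract of $X$. This applies to the objects of $\mathcal C$, to $m\otimes X$ for $m\in\mathcal M$, and to $X^{\oplus\mathbb N}$. Hence $\mathcal C^\flat$ contains $\mathcal C$ and is preserved by $\mathcal M$ and by the exact functor $\sigma=(-)^{\oplus\mathbb N}$. Since $\mathrm{id}\oplus\sigma\simeq\sigma$, the identity of $\mathrm{THH}(\mathcal C^\flat)$ is null. ∎

**Lemma 4.2.** *The functor $\mathrm{THH}\colon\mathrm{St}_{\mathcal M}\to\mathcal H_{\mathcal M}$ preserves pushouts along fully faithful morphisms. In particular, for any $g\colon\mathcal A\to\mathcal C$, the category $\mathrm{Cone}(g)=\mathcal C\sqcup_{\mathcal A}\mathcal A^\flat$ gives a cofiber sequence*
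$$\mathrm{THH}(\mathcal A)\to\mathrm{THH}(\mathcal C)\to\mathrm{THH}(\mathrm{Cone}(g)).$$

*Proof.* By (P1) we may forget the module structures. By (D), two parallel sides of the pushout square are fully faithful. They have the same cofiber, so (C) proves the first assertion. The second follows from Lemma 4.1. ∎

## 5 Hochschild cohomology

Call $\mathcal C\in\mathrm{St}_{\mathcal M}$ *faithful* if $\mathcal M\to\mathrm{Fun}(\mathcal C,\mathcal C)$ is fully faithful. The goal of this section is the following.

**Proposition 5.1.** *For every $\mathcal C_0\in\mathrm{St}_{\mathcal M}$ there are a faithful $\mathcal C\in\mathrm{St}_{\mathcal M}$ and a morphism $\mathcal C\to\mathcal C_0$ which induces an equivalence on $\mathrm{THH}$. If $\mathcal C_0$ is singly generated, $\mathcal C$ can be chosen singly generated.*

For diagrams $X,Y\colon\mathcal K\to\mathrm{Cat}_\infty$, define the ∞-category $\mathrm{Nat}(X,Y)$ by
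$$\mathrm{Map}(\mathcal B,\mathrm{Nat}(X,Y))\simeq\mathrm{Map}(\mathcal B\times X,Y).$$
By straightening, it is the full subcategory of functors over $\mathcal K$ between the associated coCartesian fibrations which preserve coCartesian edges.

Let $\mathcal L_n=F(\mathrm{Fun}([n]^{\mathrm{op}},\mathrm{Sp}^\omega))$, and let $u_n\colon[n]\to\mathcal L_n$ be induced by the Yoneda functor. Restriction along $u_n$ gives
$$\mathrm{Map}_{\mathrm{St}_{\mathcal M}}(\mathcal L_n,\mathcal A)\simeq\mathrm{Map}_{\mathrm{Cat}_\infty}([n],\mathcal A).$$

**Lemma 5.2.** *Let $\mathcal K\subset\mathrm{St}_{\mathcal M}$ be a small full subcategory containing all $\mathcal L_n$, and let $U\colon\mathcal K\to\mathrm{Cat}_\infty$ be the forgetful functor. Then the action functor $\mathcal M\to\mathrm{Nat}(U,U)$ is fully faithful.*

*Proof.* Since $\Delta$ is dense in $\mathrm{Cat}_\infty$, we have the coend formula
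$$U\simeq\int^{[n]\in\Delta}[n]\times\mathrm{Map}_{\mathcal K}(\mathcal L_n,-).$$
The Yoneda lemma then gives
$$\mathrm{Nat}(U,U)\simeq\lim_{\alpha\colon[k]\to[n]}\mathrm{Fun}([k],\mathcal L_n).$$
The indexing category is the twisted arrow category of $\Delta$, which is weakly contractible. It therefore suffices to show that each component $m\mapsto m\otimes u_n\alpha$ is fully faithful.

For $a\leq b$ in $[n]$, the natural map
$$\mathrm{Map}(m,m')\to\mathrm{Map}(m\otimes u_n(a),m'\otimes u_n(b))$$
is an equivalence, because the mapping spectrum between the corresponding representable presheaves is $\mathbb S$. The space $\mathrm{Map}(m\otimes u_n\alpha,m'\otimes u_n\alpha)$ is a limit of these spaces over the twisted arrow category of $[k]$. That category is also weakly contractible, which proves the claim. ∎

**Lemma 5.3.** *Let $I$ be a small poset and $i\mapsto\mathcal A_i$ a diagram in $\mathrm{St}_{\mathcal M}$. Let $p\colon\mathcal E\to I$ be the associated coCartesian fibration, with its fiberwise $\mathcal M$-action. There are $\mathcal P\in\mathrm{St}_{\mathcal M}$ and an $\mathcal M$-equivariant functor $y\colon\mathcal E\to\mathcal P$ such that*

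1. *$y$ is exact on each fiber;*
2. *$(y,p)\colon\mathcal E\to\mathcal P\times I$ is fully faithful;*
3. *$y^*\colon\mathrm{Fun}^{\mathrm{ex}}(\mathcal P,\mathcal P)\to\mathrm{Fun}(\mathcal E,\mathcal P)$ is fully faithful.*

*Proof.* Let $\mathcal D\subset\mathrm{Fun}(\mathcal E^{\mathrm{op}},\mathrm{Sp})$ consist of the presheaves which are exact on each fiber. It is an accessible localization and is closed under colimits. Let $y$ be the Yoneda functor followed by the localization, so that
$$\mathrm{map}(y(e),X)\simeq X(e)\qquad(X\in\mathcal D).$$
This formula shows that the $y(e)$ are compact generators and that (1) holds. Put $\mathcal P=\mathcal D^\omega$. The universal properties of $\mathrm{Ind}$, of localization and of presheaves give fully faithful functors
$$\mathrm{Fun}^{\mathrm{ex}}(\mathcal P,\mathcal P)\to\mathrm{Fun}^{\mathrm L}(\mathcal D,\mathcal D)\to\mathrm{Fun}(\mathcal E,\mathcal D).$$
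This proves (3).

The action of $\mathcal M$ on $\mathcal E$ extends to presheaves by left Kan extension. The right adjoint of the action of $m$ is restriction along a fiberwise exact functor, so it preserves $\mathcal D$. Hence the action descends to $\mathcal D$, and $y$ is equivariant [HA, Proposition 2.2.1.9].

Each $m$ acts by a colimit-preserving functor which sends generators $y(e)$ to generators, so it preserves $\mathcal P$. The functor $m\mapsto m\otimes X$ is exact when $X=y(e)$, by (1), and therefore for all $X\in\mathcal P$. Thus $\mathcal P\in\mathrm{St}_{\mathcal M}$.

To prove (2), fix $e\in\mathcal A_j$. The inclusion of $\mathcal A_j$ in $\mathcal E_{\leq j}=p^{-1}(I_{\leq j})$ has a left adjoint $r$, given by coCartesian transport. Let $h$ be the left Kan extension of $\mathrm{map}_{\mathcal A_j}(-,e)$ from $\mathcal A_j^{\mathrm{op}}$ to $\mathcal E^{\mathrm{op}}$. Then
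$$h(e')\simeq\begin{cases}\mathrm{map}_{\mathcal A_j}(re',e)&\text{if }p(e')\leq j,\\ 0&\text{otherwise.}\end{cases}$$
In particular $h\in\mathcal D$. For $X\in\mathcal D$, the stable Yoneda lemma on $\mathcal A_j$ gives $\mathrm{map}(h,X)\simeq X(e)$. Hence $h\simeq y(e)$.

If $p(e')\leq j$, the map
$$\mathrm{Map}_{\mathcal E}(e',e)\to\mathrm{Map}(y(e'),y(e))\simeq\mathrm{Map}_{\mathcal A_j}(re',e)$$
is the adjunction equivalence, since it is natural in $e'$ and preserves $\mathrm{id}_e$. If $p(e')\not\leq j$, the mapping spaces in $\mathcal E$ and in $\mathcal P\times I$ are both empty. This proves (2). ∎

*Proof of Proposition 5.1.* We first embed $\mathcal C_0$ in a faithful module. Let $\mathcal K$ be spanned by $\mathcal C_0$ and the $\mathcal L_n$. Every small ∞-category is a localization of a poset ([BK]; [Ker, Theorem 6.3.7.1]). Choose such a localization $q\colon I\to\mathcal K$, and apply Lemma 5.3 to $q$. Consider
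$$\mathcal M\to\mathrm{Nat}(U,U)\to\mathrm{Nat}(Uq,Uq)\to\mathrm{Fun}_{/I}(\mathcal E,\mathcal E)\to\mathrm{Fun}_{/I}(\mathcal E,\mathcal P\times I)=\mathrm{Fun}(\mathcal E,\mathcal P).$$
The first arrow is fully faithful by Lemma 5.2. The second is an equivalence, because restriction of diagrams along a localization is fully faithful. The third is fully faithful by straightening, and the fourth by Lemma 5.3(2).

The composite sends $m$ to $m\otimes y$, so $\mathcal P$ is faithful by Lemma 5.3(3). Since $q$ is essentially surjective, $\mathcal C_0$ is a fiber of $p$. Thus $y$ embeds $\mathcal C_0$ in $\mathcal P$ as a full $\mathcal M$-submodule.

Next put $\mathcal B=\mathcal P^\flat$. The functor $m\otimes-\colon\mathcal B\to\mathrm{Ind}(\mathcal P)$ is a left Kan extension of its restriction to $\mathcal P$. Transformations out of it are determined on $\mathcal P$, so $\mathcal B$ is faithful too.

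Finally, let $\mathcal C\subset\mathrm{Fun}([1],\mathcal B)$ consist of the arrows with source in $\mathcal C_0$. It is an object of $\mathrm{St}_{\mathcal M}$. The source and target functors $s\colon\mathcal C\to\mathcal C_0$ and $t\colon\mathcal C\to\mathcal B$ have fully faithful left adjoints
$$d(c)=(c\xrightarrow{\mathrm{id}}c),\qquad z(b)=(0\to b).$$
Write $m$ also for the functor $m\otimes-$. The space of transformations $m\to m'$ on $\mathcal C$ is
$$\mathrm{Map}(ms,m's)\times_{\mathrm{Map}(ms,m't)}\mathrm{Map}(mt,m't),\tag{5.1}$$
where the three terms are computed in $\mathrm{Fun}(\mathcal C,\mathcal B)$.

The adjunction $d\dashv s$ gives $\mathrm{Map}(ms,\Psi)\simeq\mathrm{Map}(m|_{\mathcal C_0},\Psi d)$ for every $\Psi\colon\mathcal C\to\mathcal B$. Since $sd\to td$ is an equivalence, so is $\mathrm{Map}(ms,m's)\to\mathrm{Map}(ms,m't)$. Thus (5.1) is equivalent to $\mathrm{Map}(mt,m't)$. The adjunction $z\dashv t$ identifies this with the space of transformations $m\to m'$ on $\mathcal B$. These identifications commute with the maps from $\mathrm{Map}_{\mathcal M}(m,m')$, so $\mathcal C$ is faithful.

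The sequence $\mathcal B\xrightarrow{z}\mathcal C\xrightarrow{s}\mathcal C_0$ is a split localization sequence, and $\mathrm{THH}(\mathcal B)=0$. Hence $\mathrm{THH}(s)$ is an equivalence. The cofiber sequences
$$d(c)\to(c\to b)\to z(b/c)$$
show that $\mathcal C$ is generated by $d(\mathcal C_0)$ and $z(\mathcal B)$. As $\mathcal B$ is singly generated, the last assertion follows. ∎

## 6 Hochschild homology

This section is devoted to the following result.

**Proposition 6.1.** *Every object of $\mathcal H_{\mathcal M}$ is equivalent to $\mathrm{THH}(\mathcal C)$ for a singly generated $\mathcal C\in\mathrm{St}_{\mathcal M}$.*

**6.1.** We begin with the cells. For a spectrum $V$, let $T(V)$ be the free associative algebra on $V$. Let $\Phi(V)$ be the fiber of the augmentation $\mathcal U(\mathrm{Perf}_{T(V)})\to\mathcal U(\mathrm{Perf}_{\mathbb S})$. The standard calculation of $\mathrm{THH}$ of a free algebra (see, e.g., [KN]) gives an equivalence in $\mathrm{Sp}^{BS^1}$, natural in $V$:
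$$\mathrm{THH}(\Phi(V))\simeq\bigoplus_{k\geq1}\big(S^1_+\otimes V^{\otimes k}\big)_{hC_k}.\tag{6.1}$$
Indeed, the cyclic bar construction is graded by the number of factors $V$. Its part of weight $k$ is $(\Lambda[k-1]_+\otimes V^{\otimes k})_{hC_k}$, and the representable cyclic set $\Lambda[k-1]$ has realization $S^1\times\Delta^{k-1}$. The summand $k=1$ is induced by $V\to T(V)\to\mathrm{THH}(T(V))$.

Since $\Phi(0)=0$, there are natural maps $\Sigma\Phi(V)\to\Phi(\Sigma V)$. They make the motives
$$N_n=\Sigma^n\Phi(\mathbb S^{-n})\qquad(n\geq0)$$
into a tower $\cdots\to N_1\to N_0$. The induced maps on $\mathrm{THH}$ respect (6.1), and the summands with $k=1$ form the constant tower $\Sigma^\infty_+S^1$. Its generator gives compatible classes $\iota_n\in\pi_0\mathrm{THH}(N_n)$. We use the same symbol for their suspensions.

**Lemma 6.2.** *Let $\mathcal C\in\mathrm{St}$ and $x\in\pi_j\mathrm{THH}(\mathcal C)$. For some $n$ there is a map $\alpha\colon\Sigma^jN_n\to\mathcal U(\mathcal C)$ such that $\mathrm{THH}(\alpha)$ sends $\iota_n$ to $x$.*

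*Proof.* Put $\mathcal A_n=\mathrm{Perf}_{T(\mathbb S^{-n})}$. By freeness, $\mathrm{Lace}(\mathcal C,\Sigma^n)\simeq\mathrm{Fun}^{\mathrm{ex}}(\mathcal A_n,\mathcal C)$. Evaluation of functors and the natural map $K(-)\to\mathrm{map}_{\mathrm{Mot}}(\mathbf 1,\mathcal U(-))$ give the first arrow in
$$K(\mathrm{Fun}^{\mathrm{ex}}(\mathcal A_n,\mathcal C))\to\mathrm{map}_{\mathrm{Mot}}(\mathcal U(\mathcal A_n),\mathcal U(\mathcal C))\to\Sigma^n\mathrm{THH}(\mathcal C).$$
The second arrow applies $\mathrm{THH}$ and evaluates at the class of the free generator.

By the universal property of K-theory, a natural transformation from $K(\mathrm{Fun}^{\mathrm{ex}}(\mathcal A_n,-))$ to $\Sigma^n\mathrm{THH}$ is determined by its value on $\mathrm{id}_{\mathcal A_n}$; see [BGT] and [Ra, Section 1]. Both our composite and the trace map of (E) send this object to the class of the free generator. Hence they agree.

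By (E), for some $n$ the class $x$ therefore comes from a map $\Sigma^{j+n}\mathcal U(\mathcal A_n)\to\mathcal U(\mathcal C)$. Its restriction to the summand $\Sigma^jN_n$ is the required $\alpha$. ∎

Call an object of $\mathrm{Sp}^{BS^1}$ *nilpotent* if it lies in the thick subcategory generated by the coinduced objects $\mathrm{map}(S^1_+,X)$, $X\in\mathrm{Sp}$.

**Lemma 6.3.** *If $H\in\mathrm{Sp}^{BS^1}$ is nilpotent, evaluation at the classes $\iota_n$ is an equivalence*
$$\operatorname{colim}_n\mathrm{map}_{\mathrm{Sp}^{BS^1}}(\mathrm{THH}(N_n),H)\xrightarrow{\ \sim\ }H.$$

*Proof.* Let $Q_n$ be the sum of the terms with $k\geq2$ in $\mathrm{THH}(N_n)$. We must show that $\operatorname{colim}_n\mathrm{map}_{\mathrm{Sp}^{BS^1}}(Q_n,H)=0$. The objects $H$ with this property form a thick subcategory. For $H$ coinduced from $X$, the colimit is $\operatorname{colim}_n\mathrm{map}_{\mathrm{Sp}}(Q_n,X)$. It thus suffices to show that $Q_{n+2}\to Q_n$ is null as a map of spectra.

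The $k$-th summand of $Q_n$ is a Thom spectrum over the circle $S^1/C_k$. It has two cells, of dimensions $-n(k-1)$ and $-n(k-1)+1$. For $k\geq2$ we have
$$-(n+2)(k-1)+1<-n(k-1).$$
Hence every map from the $k$-th summand of $Q_{n+2}$ to that of $Q_n$ is null. The transition maps preserve $k$, so the claim follows. ∎

**6.2.** We now attach these cells to module categories. The attaching maps in Lemma 6.2 are only maps of motives, and they ignore $\mathcal M$. The next lemma removes both difficulties.

**Lemma 6.4.** *Let $\mathcal C\in\mathrm{St}_{\mathcal M}$, and let $\alpha\colon N\to\mathcal U(\mathcal C)$ be a map in $\mathrm{Mot}$. There is a morphism $\mathcal C\to\mathcal C'$ in $\mathrm{St}_{\mathcal M}$ which gives a cofiber sequence*
$$F'\mathrm{THH}(N)\to\mathrm{THH}(\mathcal C)\to\mathrm{THH}(\mathcal C')$$
*in $\mathcal H_{\mathcal M}$, whose first map is adjoint to $\mathrm{THH}(\alpha)$.*

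*Proof.* By (D), write $N=\mathcal U(\mathcal A)$ and $\alpha=\mathcal U(s)^{-1}\mathcal U(f)$, where $s\colon\mathcal C\to\mathcal B$ is a fully faithful motivic equivalence. Using the counit $F\mathcal C\to\mathcal C$, form the pushout
$$\mathcal C_1=\mathcal C\sqcup_{F\mathcal C}F\mathcal B$$
in $\mathrm{St}_{\mathcal M}$. By (P2), $F(s)$ is fully faithful and induces an equivalence on $\mathrm{THH}$. By Lemma 4.2, the morphism $t\colon\mathcal C\to\mathcal C_1$ also induces an equivalence on $\mathrm{THH}$.

The exact functor $b\colon\mathcal B\to F\mathcal B\to\mathcal C_1$ satisfies $bs\simeq t$. Let $g\colon F\mathcal A\to\mathcal C_1$ be adjoint to $bf$. Under (P2), the map $\mathrm{THH}(t)^{-1}\mathrm{THH}(g)$ is adjoint to
$$\mathrm{THH}(t)^{-1}\mathrm{THH}(b)\,\mathrm{THH}(f)\simeq\mathrm{THH}(s)^{-1}\mathrm{THH}(f)\simeq\mathrm{THH}(\alpha).$$
Take $\mathcal C'=\mathrm{Cone}(g)$. ∎

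**Lemma 6.5.** *Let $H\in\mathcal H_{\mathcal M}$ be nilpotent as an object of $\mathrm{Sp}^{BS^1}$. For every $\mathcal C\in\mathrm{St}_{\mathcal M}$ and every map $g\colon\mathrm{THH}(\mathcal C)\to H$ in $\mathcal H_{\mathcal M}$, there is a morphism $\mathcal C\to\mathcal C'$ such that $g$ extends to an equivalence $\mathrm{THH}(\mathcal C')\to H$.*

*Proof.* By Lemma 6.3, each element of $\pi_jH$ is the image of $\iota_n$ under an equivariant map $\Sigma^j\mathrm{THH}(N_n)\to H$, for some $n$. Take the sum of these maps over all $j$ and all elements. By (D), we obtain $\mathcal A\in\mathrm{St}$ and an equivariant map $\mathrm{THH}(\mathcal A)\to H$ which is surjective on homotopy groups.

Put $\mathcal C_0=\mathcal C\sqcup F\mathcal A$. By (P2), $g$ extends to a map $g_0\colon\mathrm{THH}(\mathcal C_0)\to H$ in $\mathcal H_{\mathcal M}$ which is surjective on homotopy groups.

Suppose that $g_i\colon\mathrm{THH}(\mathcal C_i)\to H$ has been constructed. For each $x$ in the kernel of $\pi_j(g_i)$, Lemma 6.2 gives a map
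$$\alpha_x\colon\Sigma^jN_n\to\mathcal U(\mathcal C_i)$$
whose $\mathrm{THH}$ sends $\iota_n$ to $x$. The composite $g_i\circ\mathrm{THH}(\alpha_x)$ kills $\iota_n$. By Lemma 6.3, after precomposing $\alpha_x$ with a transition map of the tower, we may assume that this composite is equivariantly null.

Let $\alpha\colon N\to\mathcal U(\mathcal C_i)$ be the sum of all the $\alpha_x$, and let $\mathcal C_i\to\mathcal C_{i+1}$ be the morphism given by Lemma 6.4. By adjunction, the composite
$$F'\mathrm{THH}(N)\to\mathrm{THH}(\mathcal C_i)\xrightarrow{g_i}H$$
is null in $\mathcal H_{\mathcal M}$. Hence $g_i$ extends to a map $g_{i+1}$ on $\mathrm{THH}(\mathcal C_{i+1})$. By construction, the kernel of $\pi_*(g_i)$ maps to zero in $\pi_*\mathrm{THH}(\mathcal C_{i+1})$.

Put $\mathcal C'=\operatorname{colim}_i\mathcal C_i$. The maps $g_i$ and the chosen homotopies define a map
$$\mathrm{THH}(\mathcal C')\simeq\operatorname{colim}_i\mathrm{THH}(\mathcal C_i)\to H.$$
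It is surjective on homotopy groups because $g_0$ is. It is injective because each kernel dies at the next stage. ∎

*Proof of Proposition 6.1.* Let $H\in\mathcal H_{\mathcal M}$. Let the circle act on the unit sphere $S^{2r-1}\subset\mathbb C^r$ by scalars, and use (P3) to define
$$H_r=H\otimes S^{2r-1}_+\in\mathcal H_{\mathcal M}.$$
Since $S^\infty$ is contractible, $\operatorname{colim}_rH_r\simeq H$.

The sphere $S^{2r-1}$ is a finite free $S^1$-complex. Thus, in $\mathrm{Sp}^{BS^1}$, the object $H_r$ is a finite extension of shifts of
$$H\otimes S^1_+\simeq\Sigma\,\mathrm{map}(S^1_+,H).$$
The latter is coinduced, so $H_r$ is nilpotent.

Starting from the zero category, apply Lemma 6.5 repeatedly. We obtain a sequence $\mathcal C^{(1)}\to\mathcal C^{(2)}\to\cdots$ whose image under $\mathrm{THH}$ is equivalent to $H_1\to H_2\to\cdots$. Its colimit realizes $H$.

To obtain a singly generated category, first realize $\Sigma^{-1}H$ by some $\mathcal A$. The cofiber $\mathcal A^\flat/\mathcal A$ is singly generated, and it realizes $H$ by Lemmas 4.1 and 4.2. ∎

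## 7 Construction

*Proof of Theorem 1.2.* Proposition 6.1 gives a singly generated $\mathcal C_0\in\mathrm{St}_{\mathcal M}$ with $\mathrm{THH}(\mathcal C_0)\simeq H$. Proposition 5.1 replaces it by a singly generated faithful module $\mathcal C$ with the same image in $\mathcal H_{\mathcal M}$. Take for $A$ the endomorphism ring of a generator of $\mathcal C$. ∎

*Proof of Theorem 1.1.* By (A), regard $H$ as a module over $\mathrm{THH}(Z)=\mathrm{THH}(\mathrm{Perf}_Z)$. Apply Theorem 1.2 with $\mathcal M=\mathrm{Perf}_Z$.

The resulting action on $\mathcal C=\mathrm{Perf}_A$ is classified by an $\mathbf E_2$-map $Z\to\mathrm{THC}(\mathcal C)$. This is the map induced by $\mathcal M\to\mathrm{Fun}^{\mathrm{ex}}(\mathcal C,\mathcal C)$ on endomorphism spectra of the units. That functor is exact and fully faithful, so the map is an equivalence. By (B), the Hochschild pair of $\mathcal C$ is $(Z,H)$. ∎

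## 8 The base ring

Let $R$ be a commutative ring spectrum. We use the standard equivalence of symmetric monoidal functors $\mathrm{St}_R\to\mathrm{Fun}(BS^1,\mathrm{Mod}_R)$,
$$\mathrm{HH}_\bullet(-/R)\simeq R\otimes_{\mathrm{THH}(R)}\mathrm{THH}(-).\tag{8.1}$$
In degree $q$ of the cyclic bar construction, it is base change along $R^{\otimes(q+1)}\to R$.

Let $f\colon R\to Y$ be a map of $\mathbf E_2$-rings. An *$R$-linear centralizer* of $f$ is an object $Z\in\mathrm{Alg}_{\mathbf E_2}(\mathrm{Mod}_R)$, together with an $\mathbf E_2$-map $Z\to Y$ under $R$, such that
$$\mathrm{Map}_{\mathrm{Alg}_{\mathbf E_2}(\mathrm{Mod}_R)}(B,Z)\to\mathrm{Map}_{\mathrm{Alg}_{\mathbf E_2}(\mathrm{Sp})_{R/}}(B,Y)$$
is an equivalence for all $B\in\mathrm{Alg}_{\mathbf E_2}(\mathrm{Mod}_R)$.

**Lemma 8.1.** *An $R$-linear structure on $\mathcal C\in\mathrm{St}$ amounts to an $\mathbf E_2$-map $f\colon R\to\mathrm{THC}(\mathcal C)$. Given such a structure, $\mathrm{HH}^\bullet(\mathcal C/R)$ is an $R$-linear centralizer of $f$.*

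*Proof.* The first assertion is (B) over the sphere. For the second, note that $\mathrm{LMod}_{\mathrm{Perf}_B}(\mathrm{St}_R)\simeq\mathrm{LMod}_{\mathrm{Perf}_B}(\mathrm{St})$. Consider the maps of spaces
$$\mathrm{LMod}_{\mathrm{Perf}_B}(\mathrm{St})^\simeq\to\mathrm{St}_R^\simeq\to\mathrm{St}^\simeq.$$
By (B), the fibers over $\mathcal C$ of the first map, the composite and the second map form a fiber sequence
$$\mathrm{Map}_{\mathrm{Alg}_{\mathbf E_2}(\mathrm{Mod}_R)}(B,\mathrm{HH}^\bullet(\mathcal C/R))\to\mathrm{Map}_{\mathbf E_2}(B,\mathrm{THC}(\mathcal C))\to\mathrm{Map}_{\mathbf E_2}(R,\mathrm{THC}(\mathcal C)),$$
with base point $f$. This is the required universal property. ∎

By Theorem 1.1 and Lemma 8.1, every $f\colon R\to Y$ has an $R$-linear centralizer $Z$. Taking $B=R\otimes B_0$ shows that its underlying $\mathbf E_2$-ring is the centralizer of $f$ in the sense of [HA, Section 5.3.1]. By [HA, Theorem 5.3.1.30], this is the spectrum of maps $R\to Y$ of $\mathbf E_2$-modules over $R$. The enveloping algebra for such modules is $\mathrm{THH}(R)$ [Fr]. Hence
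$$Z\simeq\mathrm{map}_{\mathrm{THH}(R)}(R,Y),\tag{8.2}$$
and $Z\to Y$ is evaluation at the unit.

**Definition 8.2.** Let $(Y,K)$ be a $\mathbf{KS}$-algebra in spectra, and let $Z$ be the $R$-linear centralizer of an $\mathbf E_2$-map $f\colon R\to Y$. Restrict $K$ to a $\mathrm{THH}(Z)$-module. By (8.1), $R\otimes_{\mathrm{THH}(R)}K$ is then a circle-equivariant $\mathrm{HH}_\bullet(Z/R)$-module. The $\mathbf{KS}$-algebra
$$(Z,\ R\otimes_{\mathrm{THH}(R)}K)$$
in $\mathrm{Mod}_R$ is the *reduction* of $(Y,K)$ along $f$.

**Proposition 8.3.** *For $\mathcal C\in\mathrm{St}_R$, the Hochschild pair over $R$ is the reduction of $(\mathrm{THC}(\mathcal C),\mathrm{THH}(\mathcal C))$ along the map classifying the $R$-linear structure. This identification is natural for equivalences in $\mathrm{St}_R$.*

*Proof.* Lemma 8.1 identifies the centralizer with $Z=\mathrm{HH}^\bullet(\mathcal C/R)$. The map $Z\to\mathrm{THC}(\mathcal C)$ classifies the tautological $R$-linear action of $\mathrm{Perf}_Z$, viewed as an action in $\mathrm{St}$. Thus the restricted $\mathrm{THH}(Z)$-module structure on $\mathrm{THH}(\mathcal C)$ is induced by that action. By (8.1), its base change is the module structure described in (B). All these identifications are natural for equivalences. ∎

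*Proof of Theorem 1.3.* Clearly (2) implies (1), and (1) implies (3) by Proposition 8.3. Suppose that a $\mathbf{KS}$-algebra is the reduction of $(Y,K)$ along $f$. Realize $(Y,K)$ by a singly generated category using Theorem 1.1, and give it the $R$-linear structure classified by $f$. Proposition 8.3 then proves (2).

Now assume $R\otimes_{\mathrm{THH}(R)}R\simeq R$, and let $(Z,H)$ be any $\mathbf{KS}$-algebra in $\mathrm{Mod}_R$. Let $Y$ be the underlying $\mathbf E_2$-ring of $Z$, and let $f$ be its unit map from $R$. Let $K$ be the restriction of $H$ along $\mathrm{THH}(Z)\to\mathrm{HH}_\bullet(Z/R)$.

The ring $\mathrm{THH}(R)$ acts on both $Y$ and $K$ through $R$. Therefore the natural maps
$$\mathrm{map}_{\mathrm{THH}(R)}(R,Y)\to Y,\qquad R\otimes_{\mathrm{THH}(R)}K\to H$$
are equivalences. By (8.2), the identity $Z\to Y$ exhibits $Z$ as the $R$-linear centralizer. Hence $(Z,H)$ is the reduction of $(Y,K)$.

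Finally, take $R=\mathbb Z$ and $Z=H=\mathbb F_p$, with the module structure given by the augmentation $\mathrm{HH}_\bullet(\mathbb F_p/\mathbb Z)\to\mathbb F_p$. If this pair were a reduction, there would be a $\mathrm{THH}(\mathbb F_p)$-module $K$ with
$$\mathbb F_p\simeq\mathrm{HH}_\bullet(\mathbb F_p/\mathbb Z)\otimes_{\mathrm{THH}(\mathbb F_p)}K.\tag{8.3}$$
We have $\pi_*\mathrm{THH}(\mathbb F_p)=\mathbb F_p[\mu]$ with $|\mu|=2$, and $\pi_*\mathrm{HH}_\bullet(\mathbb F_p/\mathbb Z)$ is the divided power algebra on the image of $\mu$ [NS, Section IV.4]. The latter is free over $\mathbb F_p[\mu]/\mu^p$ on the classes $\gamma_{pi}(\mu)$, $i\geq0$. These classes give an equivalence of $\mathrm{THH}(\mathbb F_p)$-modules
$$\bigoplus_{i\geq0}\Sigma^{2pi}\,\mathrm{THH}(\mathbb F_p)/\mu^p\simeq\mathrm{HH}_\bullet(\mathbb F_p/\mathbb Z).$$
The right side of (8.3) is thus $\bigoplus_{i\geq0}\Sigma^{2pi}K/\mu^p$. It is either zero or has infinitely many nonzero homotopy groups, which is a contradiction. ∎

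## 9 Equivariant context

We first recall conjugation. Let $M$ be an associative algebra in a presentably symmetric monoidal ∞-category $\mathcal V$, and let $C$ be a left $M$-module. Write $\mathrm{GL}_1(M)$ for the group of invertible elements of $\mathrm{Map}(\mathbf 1,M)$. Its classifying space is the space of right $M$-modules $L$ equivalent to $M$. The functor
$$B\mathrm{GL}_1(M)\to\mathrm{LMod}(\mathcal V),\qquad L\mapsto(\mathrm{End}_M(L),\ L\otimes_MC)$$
defines the *conjugation action* on the pair $(M,C)$. The induced action on $C$ is the restriction of its module structure. Symmetric monoidal functors preserve this construction, because the comparison maps are equivalences for $L=M$.

**Definition 9.1.** Suppose we are given an algebra $\mathcal M$ in $\mathrm{St}$, a homomorphism $G\to\mathrm{GL}_1(\mathcal M)$, and $H\in\mathcal H_{\mathcal M}$. Conjugation gives compatible $G$-actions on $\mathcal M$ and on $(\mathrm{THH}(\mathcal M),H)$. Let $Z$ be the endomorphism $\mathbf E_2$-ring of the unit of $\mathcal M$. Restriction along $\mathrm{Perf}_Z\to\mathcal M$ makes $(Z,H)$ a $\mathbf{KS}$-algebra in $\mathrm{Fun}(BG,\mathrm{Sp})$. An equivariant $\mathbf{KS}$-algebra is *inner* if it is equivalent to one of this form.

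*Proof of Theorem 1.4.* We divide the proof into three steps.

*(i) The equivariant Hochschild pairs are the inner algebras.* Let $\mathcal C$ be a faithful $\mathcal M$-module, and let $G\to\mathrm{GL}_1(\mathcal M)$ be a homomorphism. Conjugation makes $(\mathcal M,\mathcal C)$ equivariant. The restricted action of $\mathrm{Perf}_Z$ is classified by an equivariant equivalence $Z\to\mathrm{THC}(\mathcal C)$. Since $\mathrm{THH}$ preserves conjugation, (B) identifies the equivariant Hochschild pair of $\mathcal C$ with the inner algebra attached to $(\mathcal M,\mathrm{THH}(\mathcal C))$.

By Theorem 1.2, every inner algebra arises in this way. Conversely, any $G$-action on a category $\mathcal C$ arises in this way, with $\mathcal M=\mathrm{Fun}^{\mathrm{ex}}(\mathcal C,\mathcal C)$.

*(ii) For discrete $G$, every algebra occurs.* Let $(Z,H)$ be a $\mathbf{KS}$-algebra in $\mathrm{Fun}(BG,\mathrm{Sp})$, and put $\mathcal M=\mathrm{Perf}_Z$ with its $G$-action. Replace the categories of Section 4 by
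$$\mathrm{St}_{\mathcal M}^G=\mathrm{LMod}_{\mathcal M}(\mathrm{Fun}(BG,\mathrm{St})),\qquad\mathcal H_{\mathcal M}^G=\mathrm{LMod}_{\mathrm{THH}(\mathcal M)}(\mathrm{Fun}(BG,\mathrm{Sp}^{BS^1})).$$
The forgetful functors to $\mathrm{St}$ and $\mathrm{Sp}^{BS^1}$ satisfy (P1) and (P3). On underlying objects, their left adjoints are
$$F\mathcal A=\coprod_{g\in G}\mathcal M\otimes\mathcal A,\qquad F'X=\bigoplus_{g\in G}\mathrm{THH}(\mathcal M)\otimes X.$$
Since $\mathrm{THH}$ preserves coproducts, (P2) holds as well. Here we use that $G$ is discrete.

By [HA, Proposition 4.8.5.8], $\mathrm{St}^G_{\mathcal M}$ is the category of left modules over an algebra in $\mathrm{St}$, namely the crossed product $\mathcal M\rtimes G$. Its underlying category is $\coprod_G\mathcal M$. Forgetting the $G$-action is restriction along the fully faithful inclusion $\mathcal M\to\mathcal M\rtimes G$.

In particular, Lemmas 4.1 and 4.2 hold for $\mathrm{St}^G_{\mathcal M}$. Apart from these lemmas, Section 6 used only (P1)–(P3) about the module categories. It therefore gives $\mathcal C_0\in\mathrm{St}^G_{\mathcal M}$ with $\mathrm{THH}(\mathcal C_0)\simeq H$ in $\mathcal H^G_{\mathcal M}$.

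Apply Proposition 5.1 over $\mathcal M\rtimes G$. We get a morphism $\mathcal C\to\mathcal C_0$ in $\mathrm{St}^G_{\mathcal M}$ which is an equivalence on $\mathrm{THH}$, with $\mathcal C$ faithful over $\mathcal M\rtimes G$. Then $\mathcal C$ is also faithful over $\mathcal M$, so the equivariant map $Z\to\mathrm{THC}(\mathcal C)$ is an equivalence. By (B), $\mathcal C$ realizes $(Z,H)$.

*(iii) For nondiscrete $G$, some algebra does not occur.* The identity component $G_0$ is a simple space which is not contractible. Hence it has nonzero reduced homology with coefficients in some prime field $k$. Take $Z=k$ with trivial $G$-action, and take $H=k\otimes G_+$. Here $G$ acts by translation, the circle acts trivially, and $\mathrm{THH}(k)$ acts through $k$.

Suppose that $\mathcal C$ realizes this pair. The monoidal functor $G_0\to\mathrm{Fun}^{\mathrm{ex}}(\mathcal C,\mathcal C)$ lands in the thick closure of the identity functor, which is $\mathrm{Perf}_k$. Applying $\mathrm{THH}$, we see that $G_0$ acts on the spectrum $H$ through maps of monoids
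$$G_0\to\Omega^\infty\mathrm{THH}(k)\to\Omega^\infty k\to\mathrm{Map}(H,H).$$
Since $G_0$ is connected and $\Omega^\infty k$ is discrete, this action is trivial. Thus $H$ is a retract of
$$H_{hG_0}\simeq k\otimes(\pi_0G)_+,$$
which is concentrated in degree zero. This contradicts the choice of $k$. ∎

**Remark 9.2.** If $G$ is connected, one may take $\mathcal M=\mathrm{Perf}_{\mathrm{THC}(\mathcal C)}$ at the end of step (i). The realizable $G$-actions on $(Z,H)$ are then exactly those induced by maps of $\mathbf E_2$-groups $\Omega G\to\mathrm{GL}_1(Z)$.

Combining the last two sections describes the image of the construction of [I] for every base and every group.

**Corollary 9.3.** *A $\mathbf{KS}$-algebra in $\mathrm{Fun}(BG,\mathrm{Mod}_R)$ is the Hochschild pair of an object of $\mathrm{Fun}(BG,\mathrm{St}_R)$ if and only if it is the reduction of an inner algebra $(Y,K)$ along a $G$-equivariant $\mathbf E_2$-map $R\to Y$, where $G$ acts trivially on $R$.*

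*Proof.* Lemma 8.1 and Proposition 8.3 are natural for equivalences, so they apply to diagrams indexed by $BG$. Now use Theorem 1.4. ∎
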